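# Locality of $C^0$ Hamiltonian flows: a sharp inequality and Hamilton's equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved that a continuous Hamiltonian flow fixes a connected open set pointwise if and only if its Hamiltonian depends only on time there. We strengthen this theorem and its later extensions in three ways, on an arbitrary symplectic manifold. First, we prove a quantitative locality inequality of optimal order. It shows that pointwise convergence of the Hamiltonians suffices for the "only if" part. Second, we show that locality is the equality case of a one-sided theorem. Consequently the orbits satisfy Hamilton's equations in a weak sense, and their maximal speed is the local Lipschitz constant of the Hamiltonian. Third, we remove the rationality hypothesis from the spectral locality theorem of Humilière, Leclercq and Seyfaddini.

## 1. Introduction

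Throughout, $(M,\omega)$ is a connected symplectic manifold without boundary, not assumed compact or bounded at infinity. We fix a Riemannian distance $d$, with open balls $B(x,r)$, and write $\|\cdot\|$ for the sup norm. Our conventions are $\omega(X_H,\cdot)=dH$ and $\{F,H\}=dF(X_H)$, with $\omega=dq\wedge dp$ on cotangent bundles. A *smooth Hamiltonian* is a smooth function on $[0,1]\times M$ that generates an isotopy $\phi_H^t$ of $M$.

Following Oh and Müller [OM], a *topological Hamiltonian flow* is a pair $(\lambda,H)$, where $\lambda_t$ is a continuous path of homeomorphisms, for which there are smooth Hamiltonians $H^i$ supported in a fixed compact set with
$$\phi^t_{H^i}\to\lambda_t\ \text{ uniformly on }[0,1]\times M,\qquad \int_0^1\|H^i_t-H_t\|\,dt\to0 .$$
Then $H_t$ is continuous for almost every $t$. If $H^i\to H$ uniformly, the pair is a *continuous Hamiltonian flow*. A *$\lambda$-segment* is a curve $\gamma(t)=\lambda_t(x)$ defined on an interval $[a,b]\subset[0,1]$.

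### 1.1. Known results

Oh [O1, Theorem 1.3], localizing Viterbo's uniqueness theorem [V], proved the following. For a continuous Hamiltonian flow on a closed manifold and a connected open set $U$, these conditions are equivalent:

1. $\lambda_t=\mathrm{id}$ on $U$ for all $t$.
2. $H_t$ is constant on $U$ for all $t$.

The strongest extensions I know are these.

* Buhovsky and Seyfaddini [BS] proved the equivalence for topological Hamiltonian flows, with (2) holding for almost every $t$. They note that it extends to open manifolds.
* Humilière, Leclercq and Seyfaddini [HLS1, Theorem 3] treated a connected, properly embedded coisotropic submanifold. A continuous Hamiltonian depends only on time on it if and only if the flow preserves it and moves along its characteristic leaves.
* The same authors [HLS2, Theorem 2] proved a version of (1)⇒(2) in which the flows converge for the spectral pseudo-distance on the universal cover of $\mathrm{Ham}(M)$. They assume that $\omega(\pi_2(M))$ is discrete, and note that the proof of their key inequality does not extend to irrational manifolds.

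Each of these statements assumes that the Hamiltonians converge uniformly in space, and each concerns only the constancy of $H_t$.

### 1.2. New results

The first theorem concerns a single Hamiltonian. It assumes nothing about its size or oscillation, or about its flow outside $U$.

**Theorem A.** *Let $U\subset M$ be open and connected, and let $Z\subset U$ be compact. There are $C,\delta_0>0$ with the following property. Suppose that $0<\delta\le\delta_0$ and that $H$ is a smooth Hamiltonian with $d(\phi_H^t(p),p)\le\delta$ for all $(t,p)\in[0,1]\times U$. Then for all $x,y\in Z$ and $0\le a<b\le1$,*
$$\int_a^b\Big(\inf_{B(y,C\delta)}H_t-\sup_{B(x,C\delta)}H_t\Big)\,dt\ \le\ C\delta .$$

Neither the radius nor the right side can be replaced by $o(\delta)$; see §4. If every $H_t$ has modulus of continuity $m$, the theorem gives the rate
$$\Big|\int_a^b\big(H_t(y)-H_t(x)\big)dt\Big|\le C\delta+2m(C\delta).$$
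Applying Theorem A to $H^i$ and passing to the limit gives (1)⇒(2) of [O1] and [BS]. The closest earlier estimates are the energy-capacity inequalities of [HLS1, HLS2]. They also compare $H$ on two open sets, but require its oscillation there to be small compared with their capacities.

**Corollary A′.** *Let $U$ be open and connected. Let $H^i$ be arbitrary smooth Hamiltonians whose flows converge to the identity uniformly on compact subsets of $[0,1]\times U$. Then*
$$\liminf_{i\to\infty}|H^i_t(x)-H^i_t(y)|=0$$
*for all $(t,x,y)$ in a dense $G_\delta$ subset of $[0,1]\times U\times U$. In particular, if $H^i$ converges **pointwise** on $[0,1]\times U$ to a continuous function $H$, then each $H_t$ is constant on $U$.*

This fails for almost everywhere convergence; see §4.

The second theorem extends both directions of Oh's equivalence. Let $U\subset M$ be open, and let $\Sigma\subset U$ be a coisotropic submanifold that is closed as a subset of $U$. Call $\Sigma$ *$\lambda$-invariant* if every $\lambda$-segment that lies in $U$ and meets $\Sigma$ lies in $\Sigma$. The main case is $\Sigma=U$, where this is automatic.

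Call $g:[0,1]^2\times\Sigma\to\mathbb R$ *admissible* if it is measurable in $(s,t)$ and continuous in $x$, and $\sup_{x\in Y}|g(s,t,x)|$ is integrable for every compact $Y\subset\Sigma$.

**Theorem B.** *Let $(\lambda,H)$ and $(\mu,F)$ be topological Hamiltonian flows. Let $\Sigma$ be invariant under both, and let $g$ be admissible. The following are equivalent.*

*(a) For almost every $s$, every $\lambda$-segment $\gamma:[a,b]\to\Sigma$ satisfies*
$$F_s(\gamma(b))-F_s(\gamma(a))\le\int_a^b g(s,t,\gamma(t))\,dt .$$

*(b) For almost every $t$, every $\mu$-segment $\eta:[a',b']\to\Sigma$ satisfies*
$$H_t(\eta(b'))-H_t(\eta(a'))\ge-\int_{a'}^{b'} g(s,t,\eta(s))\,ds .$$

Thus the two dynamical meanings of "$\{F,H\}\le g$" agree, although neither function need be differentiable.

**Corollary B′ (Hamilton's equations).** *Let $(\lambda,H)$ be a topological Hamiltonian flow and let $U$ be open. Below, $\gamma:[a,b]\to U$ ranges over all $\lambda$-segments in $U$.*

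*(i) Let $f\in C^\infty(U)$ and let $g=g_t(x)$ be admissible on $U$. Then $\{f,H_t\}\le g_t$ in the sense of distributions for almost every $t$ if and only if $f(\gamma(b))-f(\gamma(a))\le\int_a^b g_t(\gamma(t))\,dt$ for all $\gamma$.*

*(ii) Let $U$ be a Darboux chart with its Euclidean norm, and let $0\le\ell\in L^1[0,1]$. Then $H_t$ is locally $\ell(t)$-Lipschitz on $U$ for almost every $t$ if and only if $|\gamma(b)-\gamma(a)|\le\int_a^b\ell$ for all $\gamma$.*

*(iii) Let $Y_t$ be a continuous time-dependent vector field on $U$. All $\gamma$ are integral curves of $Y$ if and only if, for almost every $t$, $H_t$ is $C^1$ on $U$ and $X_{H_t}=Y_t$.*

*(iv) If $H$ is autonomous and locally Lipschitz on $U$, then every $\gamma$ is a Filippov solution of $\dot x=X_H(x)$.*

The locality theorems of [O1] and [BS] are the case $\ell=0$ of (ii). The corollary also addresses a problem raised in [O2, §1.2]: to make precise the sense in which these flows are generalized solutions of Hamilton's equations.

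For the third theorem, let $\nu$ be a nondegenerate conjugation-invariant norm on $\mathrm{Ham}_c(M)$ satisfying $\nu(\phi^1_G)\le\int_0^1\operatorname{osc}G_t\,dt$. Examples are Hofer's norm on any $M$ [LM] and the spectral norm on any closed $M$ [O3].

**Theorem C.** *Let $U$ be open and connected, and let $I\subset[0,1]$ be an interval. Let $H^i,F^i$ be compactly supported smooth Hamiltonians with $\nu\big((\phi^t_{F^i})^{-1}\phi^t_{H^i}\big)\to0$ for each $t\in I$. Suppose that $H^i\to H$ and $F^i\to F$ in $L^1(I;C^0(Y))$ for every compact $Y\subset U$. Then $H_t-F_t$ is constant on $U$ for almost every $t\in I$.*

Compared with [HLS2, Theorem 2], this removes rationality and weakens the convergence of the Hamiltonians. It also requires convergence only in the group rather than in its universal cover.

**Methods.** Theorems A and B follow from one inequality for the commutator of two isotopies, Proposition 2. Suspending the graph in a Weinstein neighbourhood is Viterbo's idea [V], and Oh [O1] introduced conormal bundles into this problem. Lemma 1 is a relative of the non-existence of positive Legendrian loops [CFP, CN]. Localization by conjugation, and the mollification argument in §6, come from [BS].

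## 2. A mean value lemma for small loops

The only hard symplectic input to Theorems A and B is the following classical fact.

**Intersection theorem.** *Let $Y$ be a nonempty closed submanifold of a closed manifold $X$. The image of the zero section under a compactly supported Hamiltonian isotopy of $T^*X$ meets the conormal bundle of $Y$.*

Indeed, by Sikorav [S] the image has a generating function $X\times\mathbb R^k\to\mathbb R$ that is quadratic at infinity. Its restriction to $Y\times\mathbb R^k$ is again quadratic at infinity, so it has a critical point. This gives an intersection point.

**Lemma 1.** *Let $K\subset M$ be compact and let $z\in K$. Let $L$ be either $M$ or a compact Lagrangian disc containing $z$ in its interior. There are $A\ge1$ and $\delta_1>0$, independent of $z\in K$ when $L=M$, with the following property.*

*Let $\theta_{r,u}$, $(r,u)\in[0,1]\times S^1$, be a smooth family of diffeomorphisms with*
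$$\theta_{0,u}=\mathrm{id},\qquad \partial_r\theta=X_R\circ\theta,\qquad \partial_u\theta=X_G\circ\theta ,$$
*where $R_{r,u}$ and $G_{r,u}$ are smooth families of functions supported in $K$ with zero integral. Suppose that no $\theta_{r,u}$ moves a point by more than $\delta\in(0,\delta_1]$. Put $D=\{w\in L: d(w,z)\le A\delta\}$. Then*
$$\int_{S^1}\min_{w\in D}G_{1,u}(\theta_{1,u}w)\,du\ \le\ 0\ \le\ \int_{S^1}\max_{w\in D}G_{1,u}(\theta_{1,u}w)\,du .$$

*Proof.* **Step 1: a chart.** Choose a compact codimension-zero submanifold of $M$ whose interior $M_0$ contains $K$, and let $N$ be its double. If $M$ is closed, take $M_0=N=M$. By Weinstein's theorem, a neighbourhood $W$ of the diagonal in $(M_0\times M_0,-\omega\oplus\omega)$ has an open symplectic embedding
$$\Psi:W\to T^*M_0\subset T^*N,\qquad \Psi(w,w)=0_w .$$
For small $\delta_1$, the compact set $E=\{(w,w')\in K\times K:d(w,w')\le\delta_1\}$ lies in $W$. We can arrange that
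$$(w,w')\in E,\quad \Psi(w,w')\in T_z^*N\quad\Longrightarrow\quad w\in L,\quad d(w,z)\le A\,d(w,w').\tag{2.1}$$

If $L=M$, this holds uniformly in $z$, because the base point of $\Psi(w,w')$ depends smoothly on $(w,w')$ and equals $w$ on the diagonal.

If $L$ is a disc, choose a Lagrangian disc $L'$ transverse to $L$ at $z$. Near $0_z$, the Lagrangian $\Psi(L\times L')$ is transverse to the zero section. In cotangent coordinates centred at $z$, it therefore has the form $\{q=\nabla S(p)\}$, with $S(0)=0$ and $\nabla S(0)=0$. Compose $\Psi$ with the time-one map of $-\chi(q,p)S(p)$, where $\chi$ is a cutoff equal to $1$ near $0_z$. This map fixes the zero section pointwise and equals $(q,p)\mapsto(q-\nabla S(p),p)$ near $0_z$. So now $\Psi^{-1}(T_z^*N)$ coincides with $L\times L'$ near $(z,z)$.

By compactness, the pairs in (2.1) tend to $(z,z)$ as $\delta_1\to0$. For small $\delta_1$ they therefore lie in $L\times L'$, and transversality gives $d(w,z)\le A\,d(w,w')$. This proves (2.1). In both cases, shrink $\delta_1$ so that $D$ is compact.

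**Step 2: suspension.** The standard variation formula $\partial_r(\theta^*X_G)=\theta^*(\partial_uX_R)$ gives
$$G_{r,u}(\theta_{r,u}w)=\int_0^r(\partial_uR_{r',u})(\theta_{r',u}w)\,dr' ,\tag{2.2}$$
since the two sides have the same differential in $w$ and both have zero integral.

Choose $\rho\in C_c^\infty(W)$ equal to $1$ near $E$, and let $(u,\tau)$ be the coordinates on $T^*S^1$. On $T^*N\times T^*S^1$, consider the Hamiltonian with time variable $r$ given by
$$(\Psi(w,w'),u,\tau)\longmapsto\rho(w,w')\,R_{r,u}(w'),$$
extended by zero. Each $\theta_{r,u}$ preserves $K$, so $(w,\theta_{r,u}w)\in E$ for $w\in K$. By (2.2), the trajectory starting at $(0_w,u,0)$, for $w\in K$, is
$$r\longmapsto\big(\Psi(w,\theta_{r,u}w),\ u,\ -G_{r,u}(\theta_{r,u}w)\big).$$
All other points of the zero section stay fixed.

Given $f\in C^\infty(S^1)$, follow this isotopy by the Hamiltonian translation $\tau\mapsto\tau+f'(u)$. Both Hamiltonians can be cut off outside the compact trace of the zero section. The intersection theorem, applied to $\{z\}\times S^1\subset N\times S^1$, yields $w\in K$ and $u\in S^1$ with
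$$\Psi(w,\theta_{1,u}w)\in T_z^*N,\qquad G_{1,u}(\theta_{1,u}w)=f'(u).\tag{2.3}$$
By (2.1), $w\in D$.

**Step 3: conclusion.** The function $m(u)=\min_{w\in D}G_{1,u}(\theta_{1,u}w)$ is continuous. If its mean were positive, there would be a smooth function of mean zero lying strictly below it. That function is $f'$ for some $f\in C^\infty(S^1)$, contradicting (2.3). The inequality for the maximum is proved in the same way. ∎

## 3. A reciprocity inequality

**Proposition 2.** *Let $K,z,L,A,\delta_1$ be as in Lemma 1. Let $\varphi_t$, $t\in[a,b]$, and $\psi_s$, $s\in[a',b']$, be smooth isotopies starting at the identity and generated by $H_t$ and $F_s$. Assume that $K$ contains $\operatorname{supp}F_s$ and $\varphi_t(\operatorname{supp}F_s)$ for all $s,t$. Assume that none of the commutators*
$$\theta_{s,t}=\psi_s^{-1}\varphi_t\psi_s\varphi_t^{-1}$$
*moves a point by more than $\delta\in(0,\delta_1]$. Define $D$ as in Lemma 1, and put*
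$$\alpha_t(w)=H_t(\varphi_t\psi_{b'}\varphi_t^{-1}w)-H_t(w),\qquad
\beta_s(w)=F_s(\varphi_b\psi_s\varphi_b^{-1}w)-F_s(\psi_s\varphi_b^{-1}w).$$
*Then*
$$\int_a^b\min_D\alpha_t\,dt+\int_{a'}^{b'}\min_D\beta_s\,ds\ \le\ 0\ \le\ \int_a^b\max_D\alpha_t\,dt+\int_{a'}^{b'}\max_D\beta_s\,ds .\tag{3.1}$$

*Proof.* Write $\kappa_{s,t}=\varphi_t\psi_s\varphi_t^{-1}$. By the composition formulas for Hamiltonian isotopies, $\theta_{s,t}$ is generated in the $s$ and $t$ directions by
$$P_{s,t}=(F_s\circ\varphi_t^{-1}-F_s)\circ\psi_s,\qquad Q_{s,t}=(H_t-H_t\circ\kappa_{s,t}^{-1})\circ\psi_s .$$
The maps $\psi_s$ and $\kappa_{s,t}$ are the identity outside $K$, and all maps involved preserve volume. Hence $P$ and $Q$ are supported in $K$ and have zero integral. On the four sides of the parameter rectangle we have
$$P_{s,a}=0,\qquad Q_{b',t}\circ\theta_{b',t}=\alpha_t,\qquad P_{s,b}\circ\theta_{s,b}=-\beta_s,\qquad Q_{a',t}=0 .$$

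Parametrize the boundary of the rectangle by a smooth loop $c(u)$ that is monotone on each side and stationary near the corners. Let it visit $(a',a)$, $(b',a)$, $(b',b)$, $(a',b)$ in this order. Apply Lemma 1 to the family $\theta_{(1-r)(a',a)+rc(u)}$, whose generators are linear combinations of $P$ and $Q$. The side $t=b$ is traversed backwards, so changing variables on each side gives (3.1). ∎

## 4. Quantitative and pointwise locality

**Proof of Theorem A.** We first choose test isotopies. There are a compact set $K_1$ with $Z\subset K_1\subset U$ and a constant $\Lambda\ge1$ with the following property. For all $x,y\in Z$, some Hamiltonian $F$ supported in $K_1$ has a flow $\psi_s$ with $\psi_1(x)=y$, and all $F_s$ and $\psi_s^{\pm1}$ are $\Lambda$-Lipschitz.

For one pair $(x,y)$, this is the transitivity of $\mathrm{Ham}_c(U)$ on $U$. Composing with cut-off translations in Darboux charts at $x$ and $y$ gives uniform bounds for nearby pairs. Compactness of $Z\times Z$ then gives the claim.

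Choose $\varepsilon>0$ so that the closed $2\varepsilon$-neighbourhood of $K_1$ is a compact subset of $U$. Let $K$ be the closed $\varepsilon$-neighbourhood of $K_1$, and assume $\delta<\varepsilon/2$.

For $q\in K$, the hypothesis shows that $(\phi^t_H)^{-1}q$ lies in $U$ if and only if it is at distance at most $\delta$ from $q$. The set of such $t$ is therefore open and closed, and it contains $0$, so it is $[0,1]$. Consequently the maps
$$\varphi_t=\phi_H^t(\phi_H^a)^{-1}$$
and their inverses move points of $K$ by at most $2\delta$. In particular $\varphi_t(K_1)\subset K$.

Fix $x,y\in Z$ and the corresponding $F$ and $\psi$. Let $w\in K$ and $v=\varphi_t^{-1}w$. Either $\psi_sv=v$ or $\psi_sv\in K_1$, and in both cases
$$d(\varphi_t\psi_sv,\psi_sv)\le2\delta .\tag{4.1}$$
Since $d(v,w)\le2\delta$, it follows that
$$d(\varphi_t\psi_s\varphi_t^{-1}w,\psi_sw)\le4\Lambda\delta,\qquad d(\theta_{s,t}w,w)\le4\Lambda^2\delta .\tag{4.2}$$
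Outside $K$, the map $\theta_{s,t}$ is the identity.

For $\delta_0$ small, Proposition 2 applies with $L=M$, $z=x$, and $4\Lambda^2\delta$ in place of $\delta$. The set $D$ is then the closed ball of radius $4A\Lambda^2\delta$ about $x$, and we may assume $D\subset K$. Take $C=9A\Lambda^3$. For $w\in D$ we have $w\in B(x,C\delta)$, and (4.2) gives $\varphi_t\psi_1\varphi_t^{-1}w\in B(y,C\delta)$. Hence
$$\min_D\alpha_t\ \ge\ \inf_{B(y,C\delta)}H_t-\sup_{B(x,C\delta)}H_t .$$
By (4.1), $|\beta_s|\le2\Lambda\delta$ on $D$. The left inequality in (3.1) now proves the theorem. ∎

**Proof of Corollary A′.** For positive integers $j,k$, consider the closed set
$$E_{j,k}=\{(t,x,y):\ |H^i_t(x)-H^i_t(y)|\ge1/k\ \text{ for all }i\ge j\}.$$
Suppose it contains a box $[a,b]\times B(x,r)\times B(y,r)$ with $a<b$. The box is connected, so for each $i\ge j$ the difference has constant sign on it.

Choose a connected open set $U'\Subset U$ containing $x$ and $y$. The flow of $H^i$ moves points of $U'$ by at most some $\delta_i>0$, with $\delta_i\to0$. Apply Theorem A to $U'$ and $Z=\{x,y\}$, ordering the two points according to the sign. For large $i$ this gives $(b-a)/k\le C\delta_i$, a contradiction.

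So every $E_{j,k}$ is nowhere dense, and Baire's theorem gives the first assertion. If $H^i\to H$ pointwise, then $H_t(x)=H_t(y)$ on a dense set of triples. If $H$ is continuous, this holds for all triples. ∎

**Sharpness.** Fix distinct points $x,y\in Z$.

1. *The radius.* Take an autonomous Hamiltonian supported in $B(y,\delta/2)$ and equal to an arbitrarily large constant on $B(y,\delta/4)$. Its flow moves points by at most $\delta$. So the radius $C\delta$ cannot be replaced by $\delta/4$.

2. *The right side.* Take $H=\delta f$, where $f$ is compactly supported, $|X_f|\le1$, $f=0$ near $x$, and $f$ is a positive constant near $y$. The left side of the inequality is then a positive multiple of $\delta$.

3. *Almost everywhere convergence is insufficient.* This is a variant of [U, Example 1.4]. Let $H$ be any continuous function compactly supported in a Darboux chart. Divide the chart into cubes of side $1/i$. In each cube put a bump function equal, on all but a fraction $2^{-i}$ of the cube, to the value of $H$ at the centre. The sums $H^i$ converge to $H$ almost everywhere. Their flows preserve the cubes, and so converge uniformly to the identity.

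4. *The implication (2)⇒(1) has no pointwise version.* In the open middle third of each of the $2^i$ intervals at stage $i$ of the Cantor construction, put a nonnegative bump of integral $2^{-i}$. Call their sum $a_i(t)$. The supports are disjoint for distinct $i$, so $H^i_t=a_i(t)f$ tends to $0$ at every point, for any $f\in C_c^\infty(M)$. Yet the flows converge uniformly to $\phi_f^{c(t)}$, where $c$ is the Cantor function.

## 5. One-sided locality

**Proof of Theorem B.** Assume (a).

**Step 1: set-up.** Fix a $\mu$-segment $\eta:[a',b']\to\Sigma$. Put $z=\eta(a')$ and $\psi_s=\mu_s\mu_{a'}^{-1}$, so that $\eta(s)=\psi_s(z)$. By the local normal form for coisotropic submanifolds, there is a Lagrangian disc $L\subset\Sigma$ with $z$ in its interior. Let $K$ be a compact set containing $z$ and the supports of the approximating Hamiltonians $H^i$ and $F^i$. Lemma 1 provides constants $A$ and $\delta_1$.

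Fix $r>0$ so small that the closed $r$-neighbourhood of the image of $\eta$ is a compact subset of $U$. Put
$$N_s=\Sigma\cap B(\eta(s),r).$$
By uniform continuity, we can choose first $\delta\in(0,\delta_1]$ and then $\tau>0$ so that the following holds. Whenever $0<b-a<\tau$, the maps $\varphi_t=\lambda_t\lambda_a^{-1}$, $t\in[a,b]$, satisfy:

* the commutators $\psi_s^{-1}\varphi_t\psi_s\varphi_t^{-1}$ move points by at most $\delta/2$;
* $\varphi_{t'}\psi_s\varphi_t^{-1}w\in B(\eta(s),r)$ for all $t,t'\in[a,b]$, $s\in[a',b']$ and $w\in D=\{w\in L:d(w,z)\le A\delta\}$.

The points in the second condition also lie in $\Sigma$. Indeed, $w\in L\subset\Sigma$. One passes from $w$ to $\varphi_t^{-1}w$ along a $\lambda$-segment, then to $\psi_s\varphi_t^{-1}w$ along a $\mu$-segment, and then to $\varphi_{t'}\psi_s\varphi_t^{-1}w$ along a $\lambda$-segment. All three segments lie in $U$ by the second condition. Invariance therefore gives
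$$\varphi_{t'}\psi_s\varphi_t^{-1}w\in N_s .\tag{5.1}$$

**Step 2: passing to the limit.** The smooth isotopies $\phi^t_{H^i}(\phi^a_{H^i})^{-1}$ and $\phi^s_{F^i}(\phi^{a'}_{F^i})^{-1}$ converge uniformly to $\varphi_t$ and $\psi_s$. So do their inverses, because the limits are compactly supported paths of homeomorphisms. For large $i$, Proposition 2 therefore applies to these isotopies with the fixed set $D$.

The resulting functions $\alpha^i_t$ satisfy $\int\max_D|\alpha^i_t-\alpha_t|\,dt\to0$. To see this, note that replacing $H^i_t$ by $H_t$ costs at most $2\|H^i_t-H_t\|$. The remaining error is at most $2\|H_t\|$, and it tends to $0$ for almost every $t$ by uniform continuity of $H_t$. The same argument applies to $\beta^i_s$. Hence (3.1) holds for $\varphi,\psi,H,F$.

**Step 3: one segment.** By (5.1),
$$\max_D\alpha_t\le\sup_{N_{b'}}H_t-\inf_{N_{a'}}H_t .$$
The number $\beta_s(w)$ is the increment of $F_s$ along the $\lambda$-segment $t\mapsto\varphi_t\psi_s\varphi_b^{-1}w$, which lies in $N_s$. So (a) gives, for almost every $s$,
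$$\max_D\beta_s\le\int_a^b\sup_{N_s}g(s,t,\cdot)\,dt .$$
The supremum is measurable in $(s,t)$, since it can be computed on a countable dense subset of $\Sigma$. The right inequality in (3.1) and Fubini's theorem yield
$$0\le\int_a^b\Big(\sup_{N_{b'}}H_t-\inf_{N_{a'}}H_t+\int_{a'}^{b'}\sup_{N_s}g(s,t,\cdot)\,ds\Big)dt .$$
The integrand is integrable and independent of $[a,b]$, and the inequality holds on every interval shorter than $\tau$. So the integrand is nonnegative almost everywhere. Let $r\to0$ along a sequence. By dominated convergence, for almost every $t$,
$$0\le H_t(\eta(b'))-H_t(\eta(a'))+\int_{a'}^{b'}g(s,t,\eta(s))\,ds .\tag{5.2}$$

**Step 4: all segments.** The $\mu$-segments in $\Sigma$ are parametrized by a set of triples $(a',b',x)\in[0,1]^2\times M$. Choose a countable dense subset of this set. For almost every $t$, the following three facts hold:

* (5.2) is valid for all the chosen segments;
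* $H_t$ is continuous;
* $\sup_Y|g(s,t,\cdot)|$ is integrable in $s$ for every $Y$ in a compact exhaustion of $\Sigma$.

A convergent sequence of segments in $\Sigma$, together with its limit in $\Sigma$, lies in a compact subset of $\Sigma$. So for such $t$, dominated convergence extends (5.2) to all segments. This proves (b).

**Step 5: the converse.** Repeat the argument using the left inequality in (3.1), with suprema and infima exchanged. This shows that (a) with its inequality reversed implies (b) with its inequality reversed. Apply this implication with the two flows exchanged and with $\tilde g(t,s,x)=-g(s,t,x)$. Its hypothesis is then (b) and its conclusion is (a). ∎

**Proof of Corollary B′.** (i) Both conditions can be checked on relatively compact open subsets of $U$. So we may assume $f\in C_c^\infty(M)$. Apply Theorem B with $\Sigma=U$, $F_s=f$ and $\mu_s=\phi_f^s$. Condition (a) is the stated condition on $\lambda$-segments.

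For continuous $h$ and a test function $\chi\ge0$, volume preservation gives
$$\frac{d}{ds}\int(h\circ\mu_s)\,\chi\,\omega^n=\langle X_fh,\ \chi\circ\mu_s^{-1}\rangle ,\qquad \dim M=2n.$$
Suppose $X_fH_t\ge-g_t$ on $U$ as distributions. Integrating this identity in $s$ and concentrating $\chi$ at the initial point of a segment gives (b) at time $t$. Conversely, (b) at time $t$ and the identity at $s=0$ give $X_fH_t\ge-g_t$. Since $\{f,H_t\}=-X_fH_t$, this proves (i).

(ii) Apply (i) with $g_t=\ell(t)$ and $f=\langle v,\cdot\rangle$, where $v$ runs through a countable dense set of unit vectors. Here $\{f,H_t\}=\langle v,X_{H_t}\rangle$, and $X_{H_t}$ is an orthogonal transform of the distributional gradient. A continuous function is locally $\ell$-Lipschitz exactly when all its distributional derivatives in unit directions are at most $\ell$.

(iii) The statement is local. In a Darboux chart, apply (i) with $f$ equal to plus or minus a coordinate and $g_t=df(Y_t)$. A continuous function with continuous distributional gradient is $C^1$.

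(iv) Work in a Darboux chart. By (ii), $\gamma$ is locally Lipschitz. Let $t$ be a point of differentiability, and let $B$ be a small ball about $\gamma(t)$. By (i),
$$\langle v,\dot\gamma(t)\rangle\le\operatorname*{ess\,sup}_B\langle v,X_H\rangle\quad\text{for every }v.$$
So $\dot\gamma(t)$ lies in the closed convex hull of the essential range of $X_H|_B$, for every such $B$. This is the definition of a Filippov solution. ∎

**Relation to [HLS1].** Take a Darboux cube in which $\Sigma=\{p_1=\dots=p_k=0\}$. Let $F$ run through plus and minus the coordinates other than $q_1,\dots,q_k$, and take $g=0$. In the cube, their flows are translations in directions that span $T\Sigma$.

For $\lambda$-invariant $\Sigma$, Theorem B then says that $\lambda$ moves along the characteristic leaves if and only if $H_t|_\Sigma$ is locally constant for almost every $t$. This is the equivalence of [HLS1, Theorem 3] for invariant $\Sigma$, now for topological Hamiltonian flows. That theorem also shows that constancy of a continuous Hamiltonian on $\Sigma$ forces invariance, which we do not reprove.

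## 6. Hofer and spectral locality

Put $\varrho(\phi,\phi')=\nu(\phi^{-1}\phi')$, which is a bi-invariant metric. For $J=[a,b]$, write $\phi_G^J=\phi_G^b(\phi_G^a)^{-1}$. The composition formulas give
$$\varrho(\phi_G^J,\phi_{G'}^J)\le2\int_J\|G_t-G'_t\|\,dt .\tag{6.1}$$
For autonomous $G,G'\in C_c^\infty(M)$, the isotopy $\phi_G^t\phi_{G'}^t$ is generated by $G+G'\circ\phi_G^{-t}=G+G'+O(t)$. Hence
$$\varrho(\phi_G^\tau\phi_{G'}^\tau,\ \phi_{G+G'}^\tau)=O(\tau^2).\tag{6.2}$$

Define
$$p(G)=\limsup_{\tau\to0^+}\frac{\nu(\phi_G^\tau)}{\tau},\qquad G\in C_c^\infty(M).$$
By (6.2), $p$ is a seminorm. It is invariant under composition with elements of $\mathrm{Ham}_c(M)$, and $p(G)\le2\|G\|$. So it extends by continuity to an invariant seminorm on $C^0_c(M)$.

**Lemma 3.** *If $G$ is continuous and compactly supported in a Darboux ball $B$, and $p(G)=0$, then $G=0$.*

*Proof.* Suppose first that $G$ is smooth. For every $T>0$,
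$$\nu(\phi_G^T)\le k\,\nu(\phi_G^{T/k})\to0\qquad(k\to\infty).$$
By nondegeneracy the flow of $G$ is trivial, so $G=0$.

In general we mollify, as in [BS]. Each small translate of $G$ has the form $G\circ\chi$, where $\chi$ is generated by a cut-off linear Hamiltonian. So $p$ vanishes on these translates. A mollification of $G$ at small scale is a uniform limit of linear combinations of them, so $p$ vanishes on it too. Every such mollification is therefore zero, and hence $G=0$. ∎

**Proof of Theorem C.** Fix concentric Darboux balls $B\Subset B'\Subset B''\Subset U$. Let $t_0\in\operatorname{int}I$ be a Lebesgue point of both $H$ and $F$, viewed as maps into $C^0(\overline{B''})$. Almost every $t_0$ has this property. We show that $E=H_{t_0}-F_{t_0}$ is constant on $B$. This suffices, since $U$ is connected and is covered by countably many such balls.

Fix $\psi\in\mathrm{Ham}_c(B)$, and put $c(\phi)=\phi^{-1}\psi^{-1}\phi\psi$. Then $c(\phi)$ depends only on $\phi^{-1}|_B$. By bi-invariance,
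$$\varrho(c(\phi),c(\phi'))\le2\varrho(\phi,\phi').\tag{6.3}$$

Given $\varepsilon>0$, choose $h,f\in C_c^\infty(M)$ within $\varepsilon$ of $H_{t_0}$ and $F_{t_0}$ on $B''$. Choose a cutoff $0\le\chi\le1$ supported in $B''$ and equal to $1$ on $B'$. Set
$$\tilde H^i=H^i+\chi\,(h-H^i).$$
Let $J=[t_0,t_0+\tau]\subset I$, with $\tau$ so small that $\phi_h^{-t}(\overline B)$ and $\phi_f^{-t}(\overline B)$ lie in $B'$ for $0\le t\le\tau$.

Since $\tilde H^i=h$ on $B'$, we have $(\phi^J_{\tilde H^i})^{-1}=\phi_h^{-\tau}$ on $B$. Thus $c(\phi^J_{\tilde H^i})=c(\phi_h^\tau)$ for every $i$. By (6.1) and (6.3),
$$\limsup_{i\to\infty}\varrho\big(c(\phi_h^\tau),c(\phi_{H^i}^J)\big)\le4\int_J\sup_{B''}|H_t-h|\,dt\le4\varepsilon\tau+o(\tau).$$
The same bound holds for $f$ and $F^i$. The hypothesis at the two endpoints of $J$ gives $\varrho(\phi^J_{H^i},\phi^J_{F^i})\to0$. Using (6.3) again, we obtain
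$$\varrho\big(c(\phi_h^\tau),c(\phi_f^\tau)\big)\le8\varepsilon\tau+o(\tau).$$

Now $c(\phi_h^\tau)=\phi_{-h}^\tau\phi_{h\circ\psi}^\tau$, and likewise for $f$. By (6.2), the last estimate implies
$$p\big((h-f)\circ\psi-(h-f)\big)\le8\varepsilon .$$
Letting $\varepsilon\to0$ gives $p(E\circ\psi-E)=0$, where $E\circ\psi-E$ is extended by zero outside $B$. By Lemma 3, $E\circ\psi=E$. Since $\mathrm{Ham}_c(B)$ acts transitively on $B$, the function $E$ is constant on $B$. ∎
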